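\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Cyclicity in Dirichlet spaces beyond iterated logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aleman and Richter proved that an outer function $g$ in a superharmonically weighted Dirichlet space $D(\mu)$ is cyclic if $\log g$ lies in the Pick--Smirnov class $N^+(D(\mu))$, and that iterated logarithms suffice when $\|g\|_\infty\le1$. Let $\Phi$ be analytic and omit a disc on a right half-plane. We show that $\Phi(\log(1/g))\in N^+(D(\mu))$ implies cyclicity, for all $\mu$ and all outer $g\in D(\mu)$, if and only if $\int(|\Phi'(w)|+|e^{-w}|)|dw|=\infty$ along every path on which $\re w\to\infty$. Thus every $\Phi$ that tends to infinity works, however slowly it grows.

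The length condition is already necessary in the classical Dirichlet space, and the hypothesis on the range of $\Phi$ cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Let $\D$ be the unit disc and $\T$ its boundary. The nonnegative superharmonic functions on $\D$ are exactly the functions
$$U_\mu(z)=\int_{\D}\log\left|\frac{1-\overline wz}{w-z}\right|^2\frac{d\mu(w)}{1-|w|^2}+\int_{\T}\frac{1-|z|^2}{|w-z|^2}\,d\mu(w),$$
where $\mu$ is a finite positive measure on $\overline\D$. The space $D(\mu)$ consists of the $f\in H^2$ with
$$\|f\|_\mu^2=\|f\|_{H^2}^2+\frac1\pi\int_\D|f'|^2U_\mu\,dA<\infty .$$
The weight $U_\mu=1$ gives the classical Dirichlet space $D$. We write $[g]$ for the closure of the multiplier multiples of $g$, and call $g$ cyclic if $[g]=D(\mu)$. The Pick--Smirnov class $N^+(D(\mu))$ is the algebra of quotients $u/v$ of multipliers with $v$ cyclic.

Aleman and Richter \cite[Theorem 1.1]{AR} proved that an outer function $g\in D(\mu)$ is cyclic if $\log g\in N^+(D(\mu))$. This extended work in \cite{A,RS,APRSS}. For $\|g\|_\infty\le1$ they showed that it is enough to have $G_n(\log(1/g))\in N^+(D(\mu))$ for some $n$, where $G_0(w)=w$ and $G_{n+1}=\log(1+G_n)$. Their argument removes one logarithm at a time. Since then, logarithmic conditions have been carried over to Besov spaces without the Pick property \cite{DR}, and further criteria in terms of boundary zero sets have been found \cite{BEEH}. On the other hand, Chen, Fang and Guo \cite{CFG} disproved the Brown--Shields conjecture \cite{BS}: an outer function in $D$ may be noncyclic although its radial zero set has capacity zero (see also \cite{M}).

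One might therefore expect a critical rate of growth, slower than every $G_n$, at which tests of this kind stop working. We will see that there is none, and that the deciding quantity is a length. Write $\Pi_c=\{w:\re w>c\}$. An analytic function $\Phi$ on $\Pi_c$ satisfies the \emph{length condition} if
\begin{equation}\tag{L}\label{L}
\int_\gamma\big(|\Phi'(w)|+|e^{-w}|\big)\,|dw|=\infty
\end{equation}
for every piecewise $C^1$ path $\gamma:[0,\infty)\to\Pi_c$ with $\re\gamma(t)\to\infty$. In other words, each branch of $\Phi(\log(1/\zeta))$ takes paths of finite length ending at $\zeta=0$ to paths of infinite length.

\begin{thm}\label{main}
Let $\Phi$ be analytic in a domain $\Sigma\supseteq\Pi_c$, and suppose that $\Phi(\Pi_c)$ is not dense in $\C$. The following are equivalent, where $F$ runs through the analytic maps $\D\to\Sigma$.
\begin{enumerate}
\item $\Phi$ satisfies \eqref{L}.
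\item For every $\mu$, each outer function $g=e^{-F}\in D(\mu)$ with $\Phi\circ F\in N^+(D(\mu))$ is cyclic in $D(\mu)$.
\item Each outer function $g=e^{-F}\in D$ with $\Phi\circ F\in D$ is cyclic in $D$.
\end{enumerate}
\end{thm}

After $c$ is increased, the hypothesis on the range holds if $\Phi$ is bounded, is univalent, has positive real part, or tends to infinity. In the last case \eqref{L} is automatic.

\begin{cor}\label{slow}
Let $\Phi$ be analytic in $\Sigma\supseteq\Pi_c$ with $\Phi(w)\to\infty$ as $\re w\to\infty$. If $g=e^{-F}\in D(\mu)$ is outer, $F(\D)\subseteq\Sigma$, and $\Phi\circ F\in N^+(D(\mu))$, then $g$ is cyclic.
\end{cor}

The choices $\Phi(w)=w$ and $\Phi=G_n$ give the two results of \cite{AR} quoted above. One may also take
\begin{equation}\label{example}
\Phi(w)=\sum_{k\ge1}\frac{w}{w+R_k},\qquad w\in\Pi_0,\quad R_k\ge2^k .
\end{equation}
Each term has positive real part, which is at least $1/2$ when $|w|\ge R_k$. So $\Phi\to\infty$, and for sparse $R_k$ it does so more slowly than any prescribed rate. Growth is not even needed. The bounded function $(2+w)^i/\log^\alpha(2+w)$, $\alpha\ge0$, gives a valid test exactly when $\alpha\le1$.

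The implication $(1)\Rightarrow(2)$ comes from a statement that also applies to noncyclic functions, and involves only the set where $g$ is small.

\begin{thm}\label{local}
Let $\Phi$ be analytic on $\Pi_c$, have nondense range, and satisfy \eqref{L}. Let $g=e^{-F}\in D(\mu)$ be outer. If $h\in D(\mu)\cap H^\infty$ and
$$\int_{\{\re F>c\}}|h|^2\,|(\Phi\circ F)'|^2\,U_\mu\,dA<\infty,$$
then $h\in[g]$.
\end{thm}

Indeed, if $\Phi\circ F=u/v$ with multipliers $u,v$ and $v$ cyclic, then $v^2(\Phi\circ F)'=u'v-uv'$. Hence $[g]$ contains the cyclic function $v^2$. We prove Theorem \ref{local} in Sections \ref{s:outer}--\ref{s:proof}, by building a complete metric of negative curvature from $\Phi$ and cutting off along one of its geodesics. The implication $(2)\Rightarrow(3)$ follows from $D\subseteq N^+(D)$, and $(3)\Rightarrow(1)$ is proved in Section \ref{s:nec}.

If $\Phi$ grows moderately, the test is also necessary for cyclicity.

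\begin{cor}\label{iff}
Let $\Phi$ be analytic on $\Pi_0$, have nondense range, and satisfy \eqref{L}. Suppose that $|\Phi'(w)|\le C(1+|w|)^n$ for some $n$. Then an outer function $g=e^{-F}\in D(\mu)$ with $|g|<1$ is cyclic if and only if $\Phi\circ F\in N^+(D(\mu))$.
\end{cor}

This applies to all the examples above. For $\Phi=G_n$ it appears in \cite[Theorem 1.4]{AR} under an extra hypothesis on $g$. For the logarithm itself in the Dirichlet space, Datta and Richter \cite{DR} credit Aleman and Richter with the unrestricted equivalence, and we claim no novelty for that case.

It is natural to ask whether \eqref{L} suffices for every analytic $\Phi$. It does not.

\begin{thm}\label{wild}
There are an entire function $\Phi$ satisfying \eqref{L}, a measure $\mu$, and a bounded noncyclic outer function $g=e^{-F}\in D(\mu)$ such that $\Phi\circ F\in D(\mu)$.
\end{thm}

The measure is constructed together with $\Phi$. We have not decided whether such an example exists in $D$ itself.

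\section{Outer functions and Brownian motion}\label{s:outer}
Let $B_t$ be planar Brownian motion started at $a\in\D$, and let $T$ be its exit time from $\D$. We use the standard facts in \cite{Du}. In particular, the limit of an $H^2$ function along $B_t$ as $t\uparrow T$ is almost surely its nontangential limit at $B_T$. For $\phi\ge0$ and $f\in H^2$,
$$\E_a\int_0^T\phi(B_t)\,dt=\frac1\pi\int_\D\phi(z)\log\left|\frac{1-\overline az}{z-a}\right|dA(z),$$
$$V_a(f):=\E_a|f(B_T)-f(a)|^2=\E_a|f(B_T)|^2-|f(a)|^2=2\,\E_a\int_0^T|f'(B_t)|^2dt .$$
For a continuous function $m$ on $\D$, put $m^*=\sup_{t<T}|m(B_t)-m(B_0)|$. Doob's inequality gives $\E_a(f^*)^2\le4V_a(f)$.

We need four known results.
\begin{itemize}
\item[(A)] $D(\mu)\subseteq N^+(D(\mu))$, and $g\in D(\mu)$ is cyclic if and only if $1/g\in N^+(D(\mu))$. See \cite{Sh,AHMR} and \cite[Theorem 3.1]{APRSS}.
\item[(B)] If $f,g\in D(\mu)$ and $|f|\le C|g|$ in $\D$, then $f\in[g]$ \cite[Corollary IV.4.4]{A}.
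\item[(C)] If $f$ is outer and $f,f^2\in D(\mu)$, then $f\in[f^2]$. See \cite[Theorem 2.1]{AR}, which extends \cite{RS}.
\item[(D)] If $f\in H^2$ is outer and $f\wedge1$ is the outer function with boundary modulus $\min(|f|,1)$, then $V_a(f\wedge1)\le V_a(f)$ \cite[Proposition IV.3.3]{A}.
\end{itemize}

\begin{lem}\label{transfer}
If $V_a(f)\le2\,\E_a\int_0^T\phi(B_t)\,dt$ for all $a\in\D$, then $\int|f'|^2U_\mu\,dA\le\int\phi\,U_\mu\,dA$.
\end{lem}
\begin{proof}
By Fubini's theorem, the conclusion holds with any Green potential in place of $U_\mu$. The Green potentials $\min(U_\mu,n\log(1/|z|))$ increase to $U_\mu$.
\end{proof}

\begin{lem}\label{power}
Let $g\in D(\mu)$ be outer and $f\in D(\mu)\cap H^\infty$. If $|f|\le C|g|^s$ a.e.\ on $\T$ for some $s>0$, then $f\in[g]$.
\end{lem}
\begin{proof}
Assume $f\ne0$. Its outer factor $f_o$ satisfies $V_a(f_o)\le V_a(f)$, so it lies in the algebra $D(\mu)\cap H^\infty$. If $2^ns\ge1$, then $|f_o|^{2^n}\le C'|g|$ on $\T$, and hence in $\D$. By (B) and (C), $f\in[f_o]=[f_o^{2^n}]\subseteq[g]$.
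\end{proof}

The first inequality in the next proof is a familiar way to estimate outer functions; compare \cite[Section 2]{BEEH}. We combine it with a stopping time.

\begin{lem}\label{outer}
Let $f\in H^2$ be outer, and let $m>0$ be continuous on $\D$. Suppose that $m\le8|f|$ in $\D$ and that $m(B_t)\to|f(B_T)|$ almost surely as $t\uparrow T$. Then $V_a(f)\le C\,\E_a(m^*)^2$, with an absolute constant $C$.
\end{lem}
\begin{proof}
Put $X=|f(B_T)|$ and $b=m(a)$. Since $|f(a)|^2=b^2\exp(2\,\E_a\log(X/b))$ and $e^x\ge1+x$,
$$V_a(f)\le\E_a\big[X^2-b^2+2b^2\log(b/X)\big].$$
Let $\sigma$ be the first time that $m(B_t)=b/2$. Here and below, such a time is set equal to $T$ if the event does not occur before $T$.

On $\{\sigma=T\}$ we have $X\ge b/2$, and Taylor's formula bounds the bracket by $5(X-b)^2\le5(m^*)^2$. On $\{\sigma<T\}$ we have $b\le2m^*$ and $X\le3m^*$. Finally, since $f$ is outer, the strong Markov property gives
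$$\E_a[\log(b/X);\sigma<T]=\E_a[\log(b/|f(B_\sigma)|);\sigma<T]\le\PP_a(\sigma<T)\log16,$$
and $b^2\PP_a(\sigma<T)\le4\,\E_a(m^*)^2$.
\end{proof}

\section{A metric of negative curvature}\label{s:metric}
Let $\Phi$ be as in Theorem \ref{local}. A real translation preserves \eqref{L} and multiplies $g$ by a constant, so we assume $c=-1$. We write $\Pi=\Pi_0$.

\begin{lem}
There is an analytic function $\Psi$ on $\Pi_{-1}$ which satisfies \eqref{L}, $|\Psi|\le1/2$ and $|\Psi'|\le C|\Phi'|$.
\end{lem}
\begin{proof}
Choose $b\in\C$ and $\delta>0$ with $|\Phi-b|\ge\delta$. Let $H=1+\log((\Phi-b)/\delta)$, so that $\re H\ge1$, and put $\Psi=\frac1{10}\exp(i\log H)$. Then $e^{-\pi/2}\le10|\Psi|\le e^{\pi/2}$ and
$$\frac{\Psi'}{\Psi}=i(\log H)'=\frac{i\,\Phi'}{H(\Phi-b)} .$$
This gives both bounds. If $\int_\gamma|\Psi'||dw|<\infty$, then $\log H$ is bounded on $\gamma$. So are $H$ and $\Phi$, and therefore $\int_\gamma|\Phi'||dw|<\infty$.
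\end{proof}

On $\Pi$ define
$$\rho_1=\frac{|\Psi'|}{1-|\Psi|^2},\qquad\rho_2=\frac{|e^{-w}|}{1-|e^{-w}|^2},\qquad\rho=(\rho_1^2+\rho_2^2)^{1/2}.$$
Then $\rho$ is smooth and positive, $\rho\ge|\Psi'|$, and
\begin{equation}\label{rho}
\rho(w)\le C\big(|\Psi'(w)|+|e^{-w}|\big)\qquad(\re w\ge1).
\end{equation}
Away from the zeros of $\Psi'$ we have $\Delta\log\rho_i=4\rho_i^2$. The convexity of $\log(e^x+e^y)$ gives
$$\Delta\log\rho\ge\rho^{-2}(\rho_1^2\Delta\log\rho_1+\rho_2^2\Delta\log\rho_2)\ge2\rho^2 .$$
Thus $\rho|dw|$ has curvature at most $-1$.

The metric is also complete. Along a path of finite $\rho$-length, $e^{-w}$ converges to a point of $\D$. By \eqref{L} this point is not $0$, so the path converges in $\Pi$. We write $d$ for the $\rho$-distance.

On a complete simply connected surface of curvature at most $-1$, each oriented geodesic line with a base point defines global Fermi coordinates $(p,n)\in\mathbb R^2$. Here $p(w)$ is the arclength parameter of the point of the line nearest to $w$, and $n(w)$ is the signed distance to the line. The level sets of $p$ are geodesic lines. The metric is $J^2dp^2+dn^2$, where $J_{nn}\ge J$, and $J=1$, $J_n=0$ for $n=0$. Hence $J\ge\cosh n$ and $nJ_n\ge0$. In terms of the Euclidean gradient and Laplacian,
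\begin{equation}\label{fermi}
|\nabla p|\le\rho,\qquad|\nabla n|=\rho,\qquad\Delta n=\rho^2J_n/J\ge0\ \text{ where }n\ge0 .
\end{equation}
By conformal invariance of the Dirichlet integral,
\begin{equation}\label{strip}
\int_{\{s<p<t\}}|\nabla p|^2dA=\int_s^t\int_{\mathbb R}\frac{dn\,dp}{J}\le\pi(t-s).
\end{equation}

For a suitable geodesic, $p^+=\max(p,0)$ is nearly an increasing function of $|w|$.

\begin{lem}\label{mono}
There is a geodesic line with base point $1$ such that
\begin{equation}\label{qm}
p^+(w)\le p^+(w')+\frac{\pi^2}{\log(r'/r)}\qquad\text{whenever }1\le r<r',\ |w|\le r,\ |w'|\ge r'.
\end{equation}
Consequently $p$ is bounded above on bounded subsets of $\Pi$, and $p(w)\to\infty$ as $|w|\to\infty$.
\end{lem}
\begin{proof}
For real $b>1$, let $p_b$ belong to the geodesic from $1$ through $b$. Then $p_b(1)=0$ and $p_b(b)=d(1,b)\to\infty$ as $b\to\infty$. Along some sequence $b\to\infty$ the directions at $1$ converge. Then $p_b\to p$ pointwise, where $p$ belongs to the limiting geodesic.

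Fix $w,w',r,r'$, and take $b>r'$ with $d(1,b)\ge d(1,w)$. Suppose that $s=p_b^+(w')$ is less than $t=p_b(w)$. The connected set $\{p_b\le s\}$ contains $1$ and $w'$, and the connected set $\{p_b\ge t\}$ contains $w$ and $b$. So both meet each semicircle $\Pi\cap\{|z|=u\}$ with $r<u<r'$. By the Cauchy--Schwarz inequality,
$$(t-s)^2\le\pi u\int_{\{|z|=u,\ s<p_b<t\}}|\nabla p_b|^2\,|dz| .$$
Divide by $u$, integrate, and use \eqref{strip}. This gives $(t-s)\log(r'/r)\le\pi^2$, and \eqref{qm} follows in the limit. The last assertions follow from \eqref{qm}, because $p$ takes arbitrarily large values.
\end{proof}

Although $p$ need not be harmonic, it obeys Doob's inequality.

\begin{lem}\label{doob}
Let $F$ be analytic in $\D$ with $F(a)\in\Pi$, and put $Z_t=F(B_t)$. Let $\sigma\le T$ be a stopping time with $Z_t\in\Pi$ for $t<\sigma$. Then, with an absolute constant $C$,
$$\E_a\sup_{t<\sigma}|p(Z_t)-p(Z_0)|^2\le C\,\E_a\int_0^\sigma\rho(Z_t)^2|F'(B_t)|^2dt .$$
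\end{lem}
\begin{proof}
Subtracting a constant from $p$, assume $p(Z_0)=0$. Given $\lambda>0$, let $n$ be the signed distance to the geodesic $\{p=2\lambda\}$, taken positive on $\{p<2\lambda\}$. On that set $n\ge2\lambda-p$. Hence the $C^2$ function $\phi=(\lambda-n)_+^3$ vanishes on $\{p\le\lambda\}$, and it equals $\lambda^3$ on $\{p=2\lambda\}$. By \eqref{fermi}, $\Delta\phi\le6\lambda\rho^2$ on $\{p<2\lambda\}$.

Apply It\^o's formula to $\phi(Z_t)$, stopped at $\sigma$ or when $p(Z_t)=2\lambda$. After localization, Fatou's lemma gives
$$\lambda^2\,\PP_a\Big(\sup_{t<\sigma}p(Z_t)>2\lambda\Big)\le3\,\E_a\int_0^\sigma1_{\{\lambda<p(Z_t)<2\lambda\}}\,\rho(Z_t)^2|F'(B_t)|^2dt .$$
Sum over $\lambda=2^k$, $k\in\mathbb Z$, and repeat the argument for $-p$.
\end{proof}

\section{The proof of Theorem \ref{local}}\label{s:proof}
As in \cite{AR}, we approximate $h$ by functions dominated by small powers of $g$. The next lemma supplies the required decay.

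\begin{lem}\label{alt}
There are absolute constants $C,\kappa>0$ such that, for $0<\eps\le1\le r$, at least one of the following holds.
\begin{itemize}
\item[(a)] There are $s\in(0,1]$ and an analytic function $\psi$ on $\Pi$ with $|\psi'|\le|\Psi'|$ and $|\psi(w)|\le e^{-s\re w}$, such that $|\psi(w)|\ge\eps$ for $|w|\le r$.
\item[(b)] $u\rho(u)\le C\eps^\kappa$ for all real $u\ge r/\eps^2$.
\end{itemize}
\end{lem}
\begin{proof}
For $s>0$ and $\re w\ge0$ put
$$A_s(w)=s\int_0^\infty\Psi(w+t)e^{-st}dt,\qquad A(s)=A_s(0),\qquad\psi_s(w)=e^{-sw}\big(A_s(w)-\Psi(w)\big).$$
Then $|A_s-\Psi|\le1$ and $A_s'=s(A_s-\Psi)$. Therefore
$$\psi_s'=-e^{-sw}\Psi',\qquad|\psi_s(w)|\le e^{-s\re w},\qquad|\psi_s(w)-A(s)+\Psi(w)|\le2s|w| .$$
Let $S=\eps/r$. If $|A(s)-A(S)|\ge6\eps$ for some $s\in(0,S)$, then $\psi=(\psi_s-\psi_S)/2$ satisfies (a).

Otherwise $|A-A(S)|\le6\eps$ on $(0,S]$. Rotating the ray of integration to $\arg t=-\frac12\arg s$ extends $A$ analytically to $|\arg s|\le3\pi/4$, with $|A|\le2$ there. Let $\Gamma$ consist of the rays $\arg s=\pm2\pi/3$, oriented upwards. By the two constants theorem, $|A(s)-A(S)|\le C\eps^\kappa$ for $s\in\Gamma$ with $|s|\le S$. By scaling, $C$ and $\kappa\in(0,1)$ are absolute. For $u>0$,
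$$\Psi'(u)=\frac1{2\pi i}\int_\Gamma e^{su}\big(A(s)-A(S)\big)\,ds .$$
Indeed, the constant $A(S)$ contributes nothing, and Fubini's theorem turns the remaining integral into that of $\Psi(t)(t-u)^{-2}$ over the boundary of the sector $|\arg t|<\pi/3$. Hence $u|\Psi'(u)|\le C\eps^\kappa+Ce^{-Su/2}$. If $u\ge r/\eps^2$, then $u\ge Su\ge1/\eps$, and (b) follows from \eqref{rho}.
\end{proof}

Let $p$ be as in Lemma \ref{mono}. Given $t_0\ge1$, define for $j\ge0$
$$r_j=\sup\{|w|:p(w)\le t_j\},\qquad t_{j+1}=2^{-j}+\sup\{p(w):|w|\le2e^{j^2}r_j\},$$
where $w\in\Pi$. These numbers are finite. Moreover $r_0\ge1$, $t_{j+1}\ge t_j+2^{-j}$ and $r_{j+1}\ge2e^{j^2}r_j$. Since $r_j\to\infty$, also $t_j\to\infty$.

\begin{lem}\label{stop}
For some $k\ge1$, alternative (a) holds with $\eps=2^{-k}$ and $r=r_k$.
\end{lem}
\begin{proof}
If not, then $u\rho(u)\le C2^{-\kappa j}$ for $j\ge2$ and $u\ge4^{j-1}r_{j-1}$. Put $u_j=e^{-j^2/2}r_j$ and $u_j'=e^{2j^2}r_j$. For large $j$ we have $u_j\ge4^{j-1}r_{j-1}$, so
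$$p^+(u_j')-p^+(u_j)\le\int_{u_j}^{u_j'}\rho(u)\,du\le Cj^22^{-\kappa j}.$$
By \eqref{qm}, $p^+(u_j)\le t_j+Cj^{-2}$ and $t_{j+1}\le2^{-j}+p^+(u_j')+Cj^{-2}$. Thus $\sum(t_{j+1}-t_j)<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Assume $|h|\le1$. Fix $t_0\ge1$, and take $k,\psi,s$ from Lemma \ref{stop}. Let $\chi(t_j)=2^{-j}$ for $0\le j<k$ and $\chi(t_k)=0$. Extend $\chi$ linearly between these points and by constants outside $[t_0,t_k]$. Then $\chi$ is $1$-Lipschitz. On $\Pi$ put
$$\eta_0(w)=\max(|e^{3-w}|,|\psi(w)|),\qquad\eta(w)=\max\big(\eta_0(w),\chi(p(w))\big).$$
Both functions equal $|e^{3-w}|$ for $\re w\le3$, and we extend them to $\C$ by this formula. Then $\log\eta_0$ is subharmonic. Since $|\psi|\ge2^{-k}$ on $\{p\le t_k\}$,
\begin{equation}\label{eta}
\eta\ge2^{-j}\ \text{ on }\{p\le t_j\}\quad(0\le j\le k),\qquad\min(\eta(w),1)\le2^ke^3e^{-s\re w}\ \text{ on }\C .
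\end{equation}

Put $m=\eta\circ F$, so that $e^3|g|\le m\le1+e^3|g|$. Since $g$ has nonzero boundary values a.e., $F$ has finite limits nontangentially a.e.\ and almost surely along $B_t$. These agree, because $F\in H^q$ for $q<1$. Let $f\in H^2$ be the outer function with $|f|=\eta\circ F$ on $\T$. Let $f_1=f\wedge1$, normalized by $f_1(0)>0$.

\smallskip
\emph{Step 1: $m\le8|f|$ in $\D$.}
The subharmonic function $\log\eta_0(F)$ is at most $\log(1+e^3|g|)$, and its boundary values are at most $\log|f|$. Hence $\eta_0(F)\le|f|$ in $\D$. It remains to show that $\chi(p(F(a)))\le8|f(a)|$ for $a$ in the open set $O=\{\re F>3,\ p(F)<t_k\}$.

Let $j\ge0$ be minimal with $p(F(a))\le t_j$. Then $|F(a)|\le r_j$ and $\chi(p(F(a)))\le2^{1-j}$. We claim that
\begin{equation}\label{minor}
\eta(w)\ge\frac{2^{-j-1}r_j}{|r_j+w|}\qquad(w\in\Pi,\ p(w)\le t_k).
\end{equation}
If $p(w)\le t_{j+1}$, this follows from \eqref{eta}. Otherwise $t_i<p(w)\le t_{i+1}$ with $j<i<k$. Then $|w|>2r_{i-1}\ge2^{i-j}r_j$ and $\eta(w)\ge2^{-i-1}$, which proves the claim.

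Let $\sigma$ be the exit time from $O$. We have $|f(B_\sigma)|\ge\eta(F(B_\sigma))$. This holds by definition if $\sigma=T$, and otherwise because $\eta=\eta_0$ at $F(B_\sigma)$. As $f$ is outer, $\log|f(a)|=\E_a\log|f(B_\sigma)|$. Also $\log|r_j+F(B_{t\wedge\sigma})|$ is a positive local martingale, hence a supermartingale. So \eqref{minor} yields
$$|f(a)|\ge\frac{2^{-j-1}r_j}{|r_j+F(a)|}\ge2^{-j-2},$$
as required.

\smallskip
\emph{Step 2: $\|hf_1\|_\mu$ is bounded independently of $t_0$.}
Put
$$\phi=|g'|^2+|h'|^2+1_{\{\re F>0\}}|h|^2|(\Psi\circ F)'|^2,\qquad Q(a)=\E_a\int_0^T\phi(B_t)\,dt .$$
Then $\int\phi\,U_\mu\,dA<\infty$ and $\E_a(g^*)^2+\E_a(h^*)^2\le8Q(a)$. We show that
\begin{equation}\label{max}
|h(a)|^2\,\E_a(m^*)^2\le CQ(a),
\end{equation}
with $C$ independent of $a$ and $t_0$. Let $m_1=\min(m,1)$. Then $m=\max(m_1,e^3|g|)$, so $m^*\le m_1^*+e^3g^*$, and it suffices to estimate $m_1^*$.

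If $\re F(a)\le2$, then $m_1^*=0$ unless $\re F(B_t)$ reaches $3$. In that event $g^*\ge e^{-2}-e^{-3}$. Thus $m_1^*\le Cg^*$.

If $\re F(a)>2$ and $h(a)\ne0$, let $\sigma$ be the first time that $\re F(B_t)=1$ or $|h(B_t)|=|h(a)|/2$. On $\{\sigma<T\}$ we have $|h(a)|m_1^*\le|h(a)|\le C(g^*+h^*)$. On $\{\sigma=T\}$, with $Z_t=F(B_t)$,
$$m_1^*\le e^3g^*+\sup_{t<\sigma}|\psi(Z_t)-\psi(Z_0)|+\sup_{t<\sigma}|p(Z_t)-p(Z_0)| .$$
Since $|\psi'|\le\rho$, Doob's inequality and Lemma \ref{doob} bound the second moments of both suprema by $C\,\E_a\int_0^\sigma\rho(Z_t)^2|F'(B_t)|^2dt$. For $t<\sigma$, \eqref{rho} gives $|h(a)|^2\rho(Z_t)^2|F'(B_t)|^2\le C\phi(B_t)$. This proves \eqref{max}.

Now (D), Step 1, Lemma \ref{outer} and \eqref{max} give
$$V_a(hf_1)\le2V_a(h)+2|h(a)|^2V_a(f_1)\le CQ(a).$$
Lemma \ref{transfer} and the bound $|hf_1|\le1$ complete this step.

\smallskip
\emph{Step 3: $f_1\to1$ in $\D$ as $t_0\to\infty$.}
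The outer function $f_2=f/f_1$ has boundary modulus $\max(1,e^3|g|)$, which does not depend on $t_0$. Let $Y=\{\re w\ge3,\ p(w)\ge t_0\}$. For large $t_0$ we have $F(0)\notin Y$. Start $B_t$ at $0$, and let $\sigma$ be the first time that $F(B_t)\in Y$.

Since $\eta\ge1$ off $Y$, we have $\eta(F(B_\sigma))\ge1$. So $|f_1(B_\sigma)|=1$ if $\sigma=T$, and by Step 1, $1/|f_1(B_\sigma)|\le8|f_2(B_\sigma)|$ if $\sigma<T$. Consequently
$$\log\frac1{f_1(0)}\le\E_0\big[\log(8|f_2(B_T)|);\ \sigma<T\big].$$
Almost every path $F(B_t)$, $t<T$, is bounded. By Lemma \ref{mono}, $\PP_0(\sigma<T)\to0$ as $t_0\to\infty$. Hence $f_1(0)\to1$, and as $|f_1|\le1$, we get $f_1\to1$ locally uniformly.

\smallskip
By \eqref{eta} and Lemma \ref{power}, $hf_1\in[g]$ for every $t_0$. By Steps 2 and 3, $hf_1\to h$ weakly in $D(\mu)$. Therefore $h\in[g]$.
\end{proof}

\section{The necessity of the length condition}\label{s:nec}
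We now prove $(3)\Rightarrow(1)$ in Theorem \ref{main}. The hypothesis on the range is not needed here. Write $\lambda(w)=|\Phi'(w)|+|e^{-w}|$, and suppose that \eqref{L} fails. We first thicken a path of finite length to a half-strip.

\begin{lem}\label{thick}
There are an entire function $H$ and a decreasing integrable function $\omega:[0,\infty)\to(0,\infty)$ such that, for $z=x+iy$ with $x\ge0$ and $|y|\le1$,
$$H(z)\in\Pi_c,\qquad|H(z)|\le C(1+x),\qquad\lambda(H(z))|H'(z)|\le\omega(x),$$
and $\re H(z)\to\infty$ as $x\to\infty$.
\end{lem}
\begin{proof}
Let $\gamma$ be a path for which \eqref{L} fails. Passing to a nearby polygonal path and rounding its corners, we may assume that $\gamma$ is $C^1$ with nonzero derivative. Parametrize it so that $\lambda(\gamma(t))|\gamma'(t)|=Ke^{-t}$.

By Carleman's theorem \cite{Ga}, $\gamma'$ can be approximated on $[0,\infty)$ by an entire function $q$ within any prescribed positive continuous error. If this error is small enough, then $\tau(t)=\gamma(t)-\int_t^\infty(q-\gamma')$ extends to an entire function such that
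\begin{equation}\label{tau}
\tau(z)\in\Pi_c,\qquad|\tau(z)-\gamma(\re z)|<1,\qquad\lambda(\tau(z))|\tau'(z)|<2Ke^{-\re z}
\end{equation}
for real $z\ge0$. By continuity, for each $k\ge0$ there is $\theta_k\in(0,1)$ such that \eqref{tau} holds when $0\le\re z\le k+2$ and $|\im z|\le\theta_k$.

Let $\beta(z)=\sum_{k\ge1}(1-e^{-z/R_k})$, where $R_1\ge2/\theta_0$, $R_{k+1}\ge2R_k$, and
$$R_k\ge2(k+1)/\theta_k,\qquad R_k\ge1+\max_{[0,k+2]}|\gamma| .$$
For $x\ge0$ and $|y|\le1$ we have
$$\re\beta(z)\ge\beta(x),\qquad|\beta'(z)|\le\beta'(x)\le\theta_0,\qquad|\beta(z)-\beta(x)|\le\beta'(x).$$
Suppose $k\le\beta(x)<k+1$ with $k\ge1$. Since $\beta(x)\le k-1+2x/R_k$, we have $x\ge R_k/2$. Concavity gives $\beta'(x)\le\beta(x)/x\le\theta_k$. Thus \eqref{tau} holds at $\beta(z)$, and $|\tau(\beta(z))|\le R_k\le2x$. If $\beta(x)<1$, then \eqref{tau} again holds at $\beta(z)$. So we may take $H=\tau\circ\beta$ and $\omega=2Ke^{-\beta}\beta'$.
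\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
The sequence $a_n=\omega(n/4)+(n+1)^{-2}$ is decreasing and summable. Let $N_0=1$. Put $N_{n+1}=2N_n$ if $2N_na_{n+1}\le1$, and $N_{n+1}=N_n$ otherwise. Then $N_n\le C/a_n\le C(n+1)^2$. Also $\sum1/N_n<\infty$, since the doubling indices contribute at most $2$ and the others satisfy $1/N_n<2a_{n+1}$.

Starting with an arc of length $1$, form nested sets consisting of $N_n$ closed arcs of length $2^{-n}$, by keeping either both halves or the first half of each arc. Let $E\subseteq\T$ be their intersection. Let $\nu$ be the probability measure on $E$ that gives mass $1/N_n$ to each arc of generation $n$. Every arc of length $2^{-n}$ has mass at most $2/N_n$. So $\nu$ has bounded logarithmic potential, and $E$ has positive capacity.

For a large constant $M$ define
$$W(z)=\log\Big(M\int(1-\overline\zeta z)^{-1/2}d\nu(\zeta)\Big).$$
The integrand has argument in $[-\pi/4,\pi/4]$. Hence $|\im W|\le\pi/4$, and the integral has modulus at least $2^{-1/2}\int|\zeta-z|^{-1/2}d\nu$. It follows that $|W'(z)|\le1/\dist(z,E)$.

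For $n\ge0$, the set $\{z\in\D:2^{-n}<\dist(z,E)\le2^{1-n}\}$ has area at most $CN_n4^{-n}$. On this set $\int|\zeta-z|^{-1/2}d\nu\ge(3\cdot2^{-n})^{-1/2}/N_n$. So we can fix $M$ such that $\re W\ge n/4$ there, for all $n$. Then $F=H\circ W$ maps $\D$ into $\Pi_c$, and
$$\int_\D\lambda(F)^2|F'|^2dA\le C\sum_nN_n\,\omega(n/4)^2\le C\sum_na_n<\infty .$$
Thus $g=e^{-F}$ and $\Phi\circ F$ belong to $D$. Since $W\in H^2$ and $|F|\le C(1+|W|)$, we have $F\in H^2$, so $g$ is outer. But $g$ tends to $0$ at every point of $E$. The radial zero set of a cyclic function in $D$ has capacity zero \cite[Theorem 5]{BS}, so (3) fails.
\end{proof}

\section{The proof of Corollary \ref{iff}}
One direction is Theorem \ref{main}. For the other, let $g$ be cyclic, and put $q_\eps=g/(1+\eps F)$ for $0<\eps\le1$. The function $q=q_1$ was used in \cite[Section 6]{AR}. Since $\re F>0$ and $gF'=-g'$, we have $|q_\eps|\le1$, $|q_\eps'|\le2|g'|$ and $|q_\eps|\le|q|/\eps$. By (B), $q_\eps\in[q]$. Also $q_\eps\to g$ weakly as $\eps\to0$, so $q$ is cyclic.

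Take $n$ to be a nonnegative integer. Then $|\Phi(w)|\le C(1+|w|)^{n+1}$. Hence $q^{n+2}\Phi(F)$ is bounded, and its derivative
$$(n+2)q^{n+1}q'\,\Phi(F)-q^{n+2}\Phi'(F)\,g'/g$$
has modulus at most $C|g'|$. So $q^{n+2}\Phi(F)\in D(\mu)$, and (A) gives $\Phi\circ F\in N^+(D(\mu))$. \qed

\section{The proof of Theorem \ref{wild}}
A lacunary sum can have large variation along every path across a strip, and yet have small $H^2$ norm. We place such sums on a tree-shaped domain. The use of complex approximation to force completeness is in the spirit of Jorge and Xavier \cite{JX}.

For a simply connected domain $\Omega\ne\C$ with Green function $G_\Omega$, put $\delta_\Omega(a)=\dist(a,\partial\Omega)$ and
$$V_a^\Omega(f)=\frac2\pi\int_\Omega|f'|^2G_\Omega(a,\cdot)\,dA,\qquad v_{\Omega,\Phi}(a)=\big(V_a^\Omega(\Phi)+V_a^\Omega(e^{-w})\big)^{1/2}.$$
Thus $V_a^\Omega$ is the conformal transplant of $V_a$, and it increases with $\Omega$. We now let $T$ denote the exit time from $\Omega$. Comparison with an inscribed disc gives
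\begin{equation}\label{der}
|f'(a)|\le V_a^\Omega(f)^{1/2}/\delta_\Omega(a).
\end{equation}
If $\Omega$ lies in a rectangle $R$ on which $|\Phi'|\le M$, then Beurling's estimate $\PP_a(|B_T-a|>r)\le C(\delta_\Omega(a)/r)^{1/2}$ gives
\begin{equation}\label{beur}
v_{\Omega,\Phi}(a)\le C(R,M)\,\delta_\Omega(a)^{1/4}.
\end{equation}

Let $R_n=\{|\re w|\le n,\ |\im w|\le e^{2n}\}$. We construct polynomials $\Phi_n$ and increasing simply connected domains $\Omega_n\subseteq\{0<\re w<n,\ |\im w|<1\}$. Each $\Omega_n$ contains finitely many distinguished open squares. They have disjoint closures and a common side length $\ell_n\le1/2$, and their right sides lie on $\re w=n$. Let $\nu_n$ be the uniform probability measure on their centres. We also construct finite positive measures $\lambda_k$ with compact support in $\Omega_{k+1}$. With absolute constants $C_1,C_2$, the following will hold.
\begin{itemize}
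\item[(i)] For $n\ge2$, $|\Phi_n'-\Phi_{n-1}'|\le2^{-n}$ on $R_{n-1}$.
\item[(ii)] For $2\le k\le n$, the infimum of $\int_\gamma(|\Phi_n'|+|e^{-w}|)|dw|$ over paths in $R_k$ from $\re w=k-1$ to $\re w=k$ exceeds $1/20$.
\item[(iii)] $v_{\Omega_n,\Phi_n}<C_12^{-n}$ on the support of $\nu_n$.
\item[(iv)] For $1\le k<n$ and all $f$ analytic in $\Omega_n$,
$$\Big|\int f\,d\nu_{k+1}-\int f\,d\nu_k\Big|\le\int V_a^{\Omega_n}(f)^{1/2}d\lambda_k(a),\qquad\int v_{\Omega_n,\Phi_n}\,d\lambda_k<C_22^{-k}.$$
\end{itemize}
Start with $\Phi_1=0$ and a single square $\Omega_1$. Suppose that stage $n$ is complete.

\smallskip
\emph{Step 1: new squares.}
Divide the middle half of the right side of each distinguished square $Q$ into $N\ge4$ equal segments. Call their midpoints $\zeta$ the exits of $Q$, and put $z_\zeta=\zeta-\ell_n/N$. If $a_Q$ is the centre of $Q$, Carleson's embedding theorem gives
\begin{equation}\label{carl}
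\Big|f(a_Q)-\frac1N\sum_\zeta f(z_\zeta)\Big|\le C_0V_{a_Q}^Q(f)^{1/2}.
\end{equation}
Here $C_0$ is absolute, since the Riemann map of a square is bi-Lipschitz away from the corners. By \eqref{beur} we can fix $N$ so large that, for every exit,
\begin{equation}\label{exit}
\int_{[z_\zeta,\zeta]}\frac{v_{\Omega_n,\Phi}}{\delta_{\Omega_n}}\,|da|<2^{-n}\qquad\text{whenever }|\Phi'-\Phi_n'|\le1\text{ on }R_n .
\end{equation}
Put $\ell=\ell_{n+1}=\ell_n/(4N)$. The new distinguished squares are the squares $Q_\zeta$ of side $\ell$ whose right sides have midpoints $\zeta+1$. Let $a_\zeta$ be the centre of $Q_\zeta$, and put $S_\zeta=[\zeta,\zeta+1-\ell]$ and $I_\zeta=(\zeta+1-\ell,a_\zeta]$.

\smallskip
\emph{Step 2: a barrier.}
With $K=4^n$, let
$$P(w)=\frac1K\sum_{j=1}^K\exp\big(100^j(w-n-1)/\ell\big).$$
Define $b(x)=100^j/(10K\ell)$ when $1<100^j(n+1-x)/\ell<2$ with $1\le j\le K$, and $b(x)=0$ elsewhere. On the $j$th of these intervals the $j$th term of $P'$ dominates. This gives $|P'(w)|\ge b(\re w)$, and $\int b\,dx=1/10$.

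On the other hand, for $a\in I_\zeta$ and $\delta=\delta_{Q_\zeta}(a)/\ell$,
\begin{equation}\label{lac}
V_a^{Q_\zeta}(P)\le C\delta/K .
\end{equation}
To see this, enlarge $Q_\zeta$ to the vertical strip of the same width, and rescale so that $\ell=1$ and $\im a=0$. On the right boundary line, harmonic measure has density at most $C\delta e^{-\pi|y|}$, and $|P|^2$ has period $2\pi/100$ and mean $1/K$. On the left line the density is at most $\delta/(\delta^2+y^2)$, and $|P-P(a)|^2\le CK^{-2}\min(1,\delta^2+y^2)$. Integration gives \eqref{lac}.

Let $Y=R_{n+1}\cap\{\re w\ge n+1-\ell\}$. Between each two consecutive new squares, draw across $Y$ the graph of a piecewise linear function of $\re w$. Choose these graphs disjoint from the closed squares, with all slopes equal to $\pm e^{n+1}\max b$. Let $Z$ be their union, and let $Y_\theta$ be the set of points of $Y$ at vertical distance at least $\theta$ from $Z$. For small $\theta>0$, $Y_\theta$ contains the new squares, and every path crossing $Y$ from left to right satisfies
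\begin{equation}\label{bar}
\int_\gamma\big(1_{Y_\theta}\,b(\re w)+|e^{-w}|\big)|dw|>1/15 .
\end{equation}
Otherwise, as $\theta\to0$, we would obtain crossing paths of bounded Euclidean length, and hence a Lipschitz limit path $\gamma$. By lower semicontinuity, $\int_\gamma(1_{Y\setminus Z}\,b+|e^{-w}|)|dw|\le1/15$. But the choice of slopes gives $|e^{-\gamma}||\gamma'|\ge b(\re\gamma)|\re\gamma'|$ at almost every time when $\gamma\in Z$. So this integral is at least $\int b\,dx=1/10$, a contradiction.

\smallskip
\emph{Step 3: the polynomial.}
Each component of $Y_\theta$ is joined to $R_n$ by exactly one segment $S_\zeta$. Hence $R_n\cup Y_\theta\cup\bigcup S_\zeta$ has connected complement. Take a continuous function on this set which equals $\Phi_n'$ on $R_n$, equals $P'$ on $Y_\theta$, and has $L^1$ norm less than $2^{-n}$ on each $S_\zeta$. By Mergelyan's theorem it can be approximated uniformly by a polynomial $\Phi_{n+1}'$.

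If the error is small enough, then (i) and (ii) hold for $n+1$. Here we use \eqref{bar} and the positive lower bound for $|e^{-w}|$ on $R_{n+1}$. We may also arrange that $\int_{S_\zeta}|\Phi_{n+1}'||dw|<2^{-n}$, that $|\Phi_{n+1}'-P'|\le2^{-n}$ on $Y_\theta$, and that (iii) and (iv) remain true for the pair $\Omega_n,\Phi_{n+1}$. Since $V_a^{Q_\zeta}(w)\le2\ell\,\delta_{Q_\zeta}(a)$, \eqref{lac} gives
\begin{equation}\label{entry}
v_{Q_\zeta,\Phi_{n+1}}(a)\le C2^{-n}\big(\delta_{Q_\zeta}(a)/\ell\big)^{1/2}\qquad(a\in I_\zeta).
\end{equation}

\smallskip
\emph{Step 4: the domain.}
Let $\Omega^\eps$ be the union of $\Omega_n$, the new squares, and the tubes $\{w+iy:w\in S_\zeta,\ |y|<\eps\}$. For small $\eps$ it is simply connected. Write $v_\eps=v_{\Omega^\eps,\Phi_{n+1}}$ and $\delta_\eps=\delta_{\Omega^\eps}$. Let $\lambda_n$ be $C_0\nu_n$ plus the average, over all exits, of the measures $|da|/\delta_\eps(a)$ on $[z_\zeta,a_\zeta]$. By \eqref{der} and \eqref{carl}, the first inequality in (iv) holds for $k=n$ on $\Omega^\eps$. For $k<n$ it persists by monotonicity.

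As $\eps\to0$, the probability that Brownian motion from a fixed point of $\Omega_n$ or $Q_\zeta$ enters a tube before leaving $\Omega^\eps$ tends to $0$. So $v_\eps$ converges boundedly to $v_{\Omega_n,\Phi_{n+1}}$ on $\Omega_n$, and to $v_{Q_\zeta,\Phi_{n+1}}$ on $Q_\zeta$. For small $\eps$ this preserves (iv) for $k<n$. Together with \eqref{entry}, it gives (iii) for $n+1$.

It remains to bound $\int_{[z_\zeta,a_\zeta]}(v_\eps/\delta_\eps)|da|$. By \eqref{beur} the integrand is $O(\delta_\eps^{-3/4})$, uniformly in $\eps$. On $[z_\zeta,\zeta]$ and $I_\zeta$, dominated convergence, \eqref{exit} and \eqref{entry} give a limit of at most $C2^{-n}$.

On $S_\zeta$ we have $\delta_\eps=\eps$, so the points within $\eps^{7/8}$ of the ends contribute $O(\eps^{1/8})$. From any other $a\in S_\zeta$, Brownian motion travels a distance $j\eps$ before leaving $\Omega^\eps$ with probability at most $Ce^{-j}$, for $j\le\eps^{-1/8}$. Hence, for small $\eps$, $\E_a|B_T-a|^2\le C\eps^2$ and $\E_a|B_T-a|^4\le C\eps^4$, with $C$ absolute. Taylor's formula now gives
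$$v_\eps(a)\le C\eps\big(|\Phi_{n+1}'(a)|+|e^{-a}|\big)+O(\eps^2).$$
So $S_\zeta$ contributes at most $C2^{-n}+o(1)$. Thus (iv) also holds for $k=n$ when $\eps$ is small, and we take $\Omega_{n+1}=\Omega^\eps$.

\smallskip
\emph{Step 5: the limit.}
By (i), $\Phi_n'$ converges locally uniformly to the derivative of an entire function $\Phi$. Consider a path with $\re\gamma\to\infty$ and $\int_\gamma|e^{-w}||dw|<\infty$. Until it first reaches $\re w=k$, its Euclidean length is $O(e^k)$. So for large $k$ this part of the path lies in $R_k$. By (ii), each of the successive crossings contributes at least $1/20$ to the integral in \eqref{L}. Hence $\Phi$ satisfies \eqref{L}.

Let $F$ map $\D$ conformally onto $\Omega=\bigcup\Omega_n$. Then $g=e^{-F}$ is bounded, and it is outer because $\im F$ is bounded. Put $v=v_{\Omega,\Phi}$ and $\lambda=\sum\lambda_k$. By (iv) and Fatou's lemma, $\int v\,d\lambda<\infty$. Define
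$$U(z)=2\int G_\Omega(a,F(z))\,\frac{d\lambda(a)}{v(a)},\qquad\text{so that}\qquad\frac1\pi\int_\D|(f\circ F)'|^2U\,dA=\int V_a^\Omega(f)\,\frac{d\lambda(a)}{v(a)} .$$
For $f=\Phi$ and $f=e^{-w}$ the last integral is at most $\int v\,d\lambda$. Therefore $U\not\equiv\infty$, and $U=U_\mu$ for some $\mu$. A positive superharmonic function is at least a constant multiple of $1-|z|$, so both $g$ and $\Phi\circ F$ lie in $H^2$, and hence in $D(\mu)$.

Finally, (iv) and the Cauchy--Schwarz inequality give $\sup_n|\int f\,d\nu_n|\le C\|f\circ F\|_\mu$. Take $f\circ F=1-\varphi g$ with a multiplier $\varphi$. Since $\varphi$ is bounded and $\nu_n$ is supported in $\Pi_{n-1}$, we have $\int f\,d\nu_n\to1$. Thus $\|1-\varphi g\|_\mu\ge1/C$ for every $\varphi$, and $g$ is not cyclic. \qed

\end{document}
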